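# SLUR_k = UC_k via reduced restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Kullmann proved that $\mathcal{SLUR}_k=\mathcal{UC}_k$ for every $k\ge0$. We give a short proof from the definitions. Consider the restrictions of a formula on which level-$k$ propagation stops without a contradiction. They form a finite poset. Propagation computes its greatest element, and the SLUR algorithm ends at its minimal elements. Membership in either class then says that every element lies above the empty formula. We assume neither confluence, soundness nor monotonicity of propagation; all three follow from the same lemma.

## 1. Previous work and what is new

Schlipf, Annexstein, Franco and Swaminathan [11] introduced the class $\mathcal{SLUR}$. Del Val [4] introduced the class $\mathcal{UC}$ of unit-refutation complete formulas. Kullmann [8, 9] generalised unit propagation to reductions $r_k$ and studied the associated hardness measure. The extension of that measure to satisfiable formulas used here appears in [1].

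Gwynne and Kullmann [5] defined the hierarchies $\mathcal{SLUR}_k$ and $\mathcal{UC}_k$ and proved the following central result.

**Theorem A** ([5, Theorem 7.4]). *For all $k\ge0$, $\mathcal{SLUR}_k=\mathcal{UC}_k$.*

Theirs is the simplest earlier proof I know, and later papers such as [3, 7] cite it for the equality $\mathcal{SLUR}=\mathcal{UC}$. Its final step is short, but it rests on four separate facts:

1. **Confluence:** $r_k$ does not depend on the order of its steps.
2. **Soundness:** $r_k$ preserves satisfiability.
3. **Monotonicity:** if $r_k$ refutes a formula, it refutes all restrictions of that formula.
4. **Simulation:** applying an assignment and then $r_k$ can be simulated by alternating single decisions with $r_k$, provided the result is not a contradiction.

Facts 1–3 are imported from [8]. Fact 4 is [5, Lemma 7.3], justified there in one sentence. A full verification must show that the intermediate propagations neither conflict with later decisions nor change the final result.

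**What is new** is a proof that replaces this groundwork by one induction about a single propagation step (Lemma 2). It uses no cited result. It never reorders propagation steps or compares two runs, and it does not treat satisfiable and unsatisfiable inputs separately. It also identifies the states and possible outcomes of the SLUR algorithm on every input (Lemma 3).

The whole proof is in Section 3. Section 4 recovers Facts 1–4 as corollaries. For completeness, Section 5 uses the same lemmas to prove the other principal theorem of [5], the characterisation by nested input resolution.

**Credit for ideas.** Viewing propagation as the computation of an extremal fixed point is standard; see Apt [2]. There monotonicity is a hypothesis, whereas here it is a consequence. For $k=1$, assignments closed under unit propagation are a familiar tool for proving unit-refutation completeness; see, for example, [6]. Beyersdorff and Kullmann [3] characterise hardness by families of partial assignments.

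## 2. Definitions

These are the definitions of [5], in lighter notation.

**Formulas and restrictions.** A *clause* is a finite set of literals with no complementary pair. A *formula* is a finite set of clauses. We write $\bot$ for the empty clause and $\top$ for the empty formula. The set $\operatorname{lit}(G)$ contains both literals of every variable occurring in $G$.

An *assignment* $\varphi$ is a finite set of literals with no complementary pair, namely the literals it makes true. The formula $G|\varphi$ is obtained by deleting the satisfied clauses and then the false literals. We abbreviate $G|\{x\}$ to $G|x$.

Write $H\le G$, and call $H$ a *restriction* of $G$, if $H=G|\varphi$ for some $\varphi$. If $\varphi$ meets $\operatorname{lit}(G)$, then $G|\varphi$ has fewer variables than $G$; otherwise it equals $G$. Every restriction of $G|\varphi$ has the form $G|\psi$ with $\psi\supseteq\varphi$. So $\le$ is a partial order, and each formula has finitely many restrictions.

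A formula $G$ is satisfiable exactly when $\top\le G$. The only formulas without variables are $\top$ and $\{\bot\}$.

**Propagation.** Put $r_0(G)=\{\bot\}$ if $\bot\in G$, and $r_0(G)=G$ otherwise. For $k\ge1$, a *$k$-step* replaces $G$ by $G|x$, where
$$x\in\operatorname{lit}(G)\quad\text{and}\quad r_{k-1}(G|\bar x)=\{\bot\}.$$
The formula $r_k(G)$ is the result of making $k$-steps for as long as possible. Where a formula admits several $k$-steps, fix one arbitrarily. We do not assume that this choice is irrelevant. We say that $r_k$ *refutes* $G$ if $r_k(G)=\{\bot\}$.

**The class $\mathcal{UC}_k$.** The *hardness* of $F$ is the least $j$ such that $r_j$ refutes every unsatisfiable restriction of $F$. The class $\mathcal{UC}_k$ consists of the formulas of hardness at most $k$.

This agrees with [5, Definition 5.5], because the unsatisfiable restrictions of $F$ are exactly the formulas $F|\overline C$ with $F\models C$. Here $\overline C=\{\bar x:x\in C\}$.

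**The class $\mathcal{SLUR}_k$.** There is a *transition* $G\to_k G'$ if
$$G'=r_k(G|x)\ne\{\bot\}\quad\text{for some }x\in\operatorname{lit}(G).$$
Let $\operatorname{slur}_k(F)$ be the set of formulas that are reachable from $F$ by zero or more transitions and admit no further transition. Then $F\in\mathcal{SLUR}_k$ means that $r_k(F)=\{\bot\}$ or $\operatorname{slur}_k(F)=\{\top\}$.

## 3. The proof

Call $H$ *$k$-reduced* if $r_k(H)=H\ne\{\bot\}$. For $k\ge1$, this says that $H\ne\{\bot\}$ and $H$ admits no $k$-step. Let
$$R_k(G)=\{H\le G: H\text{ is $k$-reduced}\}.$$
Directly from the definitions, $\top$ is $k$-reduced for every $k$, and
$$r_k(G)\ne\{\bot\}\ \Longrightarrow\ r_k(G)\in R_k(G).\tag{1}$$

**Lemma 1.** *If $k\ge1$ and $H$ is $k$-reduced, then $R_{k-1}(H|y)\ne\emptyset$ for every literal $y$.*

*Proof.* For $y\in\operatorname{lit}(H)$ this follows from (1), because $H$ admits no $k$-step. Otherwise $H|y=H$. Then either $H=\top$, which is $(k-1)$-reduced, or there is $z\in\operatorname{lit}(H)$ and $R_{k-1}(H)\supseteq R_{k-1}(H|z)\ne\emptyset$. ∎

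**Lemma 2.** *If $H\in R_k(G)$, then $H\le r_k(G)$. Hence $r_k$ refutes $G$ if and only if $R_k(G)=\emptyset$.*

*Proof.* The second claim follows from the first and (1), since $\{\bot\}$ has no restriction other than itself. We prove the first by induction on $k$.

For $k=0$ we have $\bot\notin H$, so $\bot\notin G$ and $r_0(G)=G$.

For $k\ge1$ it suffices to show that a single $k$-step, from $G$ to $G|x$, keeps $H$ as a restriction. Write $H=G|\varphi$, and suppose $x\notin\varphi$. Then
$$H|\bar x=(G|\bar x)|\varphi\le G|\bar x,$$
so $R_{k-1}(G|\bar x)\ne\emptyset$ by Lemma 1. By induction $r_{k-1}$ does not refute $G|\bar x$, contrary to the definition of a $k$-step. So $x\in\varphi$, and $H\le G|x$. ∎

**Lemma 3.** *The formulas reachable from $G$ by one or more transitions $\to_k$ are exactly its $k$-reduced proper restrictions. Hence, if $R_k(F)\ne\emptyset$, then $\operatorname{slur}_k(F)$ is the set of minimal elements of $R_k(F)$.*

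*Proof.* By (1), every transition leads to a $k$-reduced proper restriction. Conversely, let $H=G|\varphi\ne G$ be $k$-reduced. Pick $x\in\varphi\cap\operatorname{lit}(G)$. Then $H\le G|x$, so Lemma 2 gives
$$G\to_k r_k(G|x)\ge H.$$
Each transition removes a variable, so by repeating this we reach $H$.

Thus $\operatorname{slur}_k(F)$ consists of the minimal elements of $R_k(F)\cup\{F\}$. Since $F$ is the greatest element of this set, these are the minimal elements of $R_k(F)$ whenever $R_k(F)\ne\emptyset$. ∎

**Proof of Theorem A.** We show that membership of $F$ in either class is equivalent to the condition
$$\top\le H\quad\text{for every }H\in R_k(F).\tag{$*$}$$

*The class $\mathcal{UC}_k$.* By Lemma 1, $R_{j+1}(G)\ne\emptyset$ implies $R_j(G)\ne\emptyset$. By Lemma 2, therefore, $r_{j+1}$ refutes whatever $r_j$ refutes. So $F\in\mathcal{UC}_k$ if and only if $r_k$ refutes every unsatisfiable $G\le F$. By Lemma 2, this says that no unsatisfiable $G\le F$ has a $k$-reduced restriction. Restrictions of unsatisfiable formulas are unsatisfiable, so this is $(*)$.

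*The class $\mathcal{SLUR}_k$.* By Lemmas 2 and 3, $F\in\mathcal{SLUR}_k$ if and only if $R_k(F)$ is empty or has $\top$ as its only minimal element. In a finite poset, being the only minimal element is the same as being the least element. Since $\top$ is $k$-reduced, this too is $(*)$. ∎

## 4. By-products

The four facts behind the earlier proof are now immediate.

1. **Confluence.** By (1) and Lemma 2, $r_k(G)$ is the greatest element of $R_k(G)$, or $\{\bot\}$ if that set is empty. For $k\ge1$ the set is determined by $r_{k-1}$. By induction, no choice matters.
2. **Soundness.** If $G$ is satisfiable, so is $r_k(G)$: take $H=\top$ in Lemma 2. The converse follows from (1).
3. **Monotonicity.** If $G'\le G$, then $R_k(G')\subseteq R_k(G)$. Apply Lemma 2.
4. **Simulation.** If $r_k(F|\varphi)\ne\{\bot\}$, then this formula lies in $R_k(F)$. By Lemma 3 it is reachable from $F$ by zero or more transitions.

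Any self-contained proof of Theorem A must establish monotonicity, since that is what $\mathcal{SLUR}_k\subseteq\mathcal{UC}_k$ asserts for unsatisfiable formulas. Here the induction that yields monotonicity also yields the other three facts.

**Oracles.** Let $\mathcal U$ be a class of unsatisfiable formulas that contains $\{\bot\}$ and is closed under restriction, as in [5, Section 9.4]. Replace the test "$\bot\in G$" in the definition of $r_0$ by "$G\in\mathcal U$", and define both hierarchies from the resulting reductions.

Theorem A remains true. Only the base case of Lemma 2 changes, and it now reads: $H\notin\mathcal U$, so $G\notin\mathcal U$ and $r_0(G)=G$.

## 5. Nested input resolution

This section is not needed for Theorem A. We return to the standard $r_0$.

A *resolution tree from $F$* is a full binary tree whose leaves are clauses of $F$ and whose inner nodes are the resolvents of their two children. Its *rank*, or Horton–Strahler number, is $0$ for a single leaf. If the two subtrees have ranks $a$ and $b$, the rank is $\max(a,b)$ when $a\ne b$, and $a+1$ when $a=b$. So a tree other than a leaf has rank at most $k$ exactly when one subtree has rank at most $k-1$ and the other has rank at most $k$.

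Write $F\vdash_k C$ if some resolution tree from $F$ of rank at most $k$ derives a subclause of $C$.

**Theorem B** ([5, Theorem 5.7]). *$F\in\mathcal{UC}_k$ if and only if $F\vdash_k C$ for every prime implicate $C$ of $F$.*

In [5] this is deduced from the following result of Kullmann [8, 9], which we prove directly. The first half of the proof is the standard conversion of a search tree into a resolution tree. The second half is an adversary argument in the spirit of [10, 3].

**Proposition 4.** *The reduction $r_k$ refutes $F|\varphi$ if and only if some resolution tree from $F$ of rank at most $k$ derives a clause falsified by $\varphi$.*

*Proof.* (⇒) Induct on the number of variables of $G=F|\varphi$, for all $k$ at once. If $\bot\in G$, a single leaf suffices. Otherwise $k\ge1$, and the first $k$-step gives $x\in\operatorname{lit}(G)$ with
$$r_{k-1}(G|\bar x)=r_k(G|x)=\{\bot\}.$$
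By induction, a tree of rank at most $k-1$ derives a clause $D$ falsified by $\varphi\cup\{\bar x\}$. Likewise, a tree of rank at most $k$ derives a clause $E$ falsified by $\varphi\cup\{x\}$.

If $\varphi$ falsifies $D$ or $E$, we are done. Otherwise $x\in D$, $\bar x\in E$, and $\varphi$ falsifies all their other literals. Resolving on $x$ gives the required tree.

(⇐) Induct on $k$. For $k=0$ the tree is a leaf, so $\bot\in F|\varphi$.

Let $k\ge1$, and suppose that $r_k$ does not refute $F|\varphi$. By (1), we may extend $\varphi$ so that $H=F|\varphi$ is $k$-reduced. By Lemmas 1 and 2, $r_{k-1}$ refutes neither $H$ nor any $H|y$.

Take a smallest tree of rank at most $k$ whose root is falsified by $\varphi$. It is not a leaf, since otherwise $r_{k-1}$ would refute $H$ by induction. So its root is the resolvent on some literal $x$ of clauses $D\ni x$ and $E\ni\bar x$, where the subtree for $D$ has rank at most $k-1$.

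By minimality $\varphi$ does not falsify $E$, so $x\notin\varphi$. Then $\varphi\cup\{\bar x\}$ is an assignment falsifying $D$. By induction $r_{k-1}$ refutes $H|\bar x$, a contradiction. ∎

**Proof of Theorem B.** As shown in Section 3, $F\in\mathcal{UC}_k$ if and only if $r_k$ refutes $F|\overline C$ for every implicate $C$. By Proposition 4, this means that $F\vdash_k C$ for every implicate $C$. Every implicate contains a prime implicate, so it suffices to check the prime ones. ∎

A tree of rank $h$ has at least $2^h$ leaves, by induction on the tree. So if $F|\overline C$ has a tree refutation with fewer than $2^{k+1}$ leaves, Proposition 4 shows that $r_k$ refutes $F|\overline C$, and hence that $F\vdash_k C$. If this holds for every prime implicate $C$, then $F\in\mathcal{UC}_k$. This is the remaining assertion of [5, Theorem 5.7].
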